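# An exponentially local logarithm for stationary states of quantum spin systems out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary state of weakly coupled open quantum spins is the Gibbs state of an exponentially local Hamiltonian, uniformly in the volume and without detailed balance. The same holds for weak Lindblad perturbations of the Glauber dynamics of the Ising model, in any dimension and throughout the uniqueness regime except the critical point. Both results follow from a general theorem: a convergent polymer expansion for a non-commutative Radon–Nikodym derivative implies that the logarithm of the state is exponentially local. The theorem also solves the effective Hamiltonian problem at high temperature: every reduced state of a high-temperature quantum Gibbs state is again Gibbs. The proof does not expand the logarithm. It derives a Lieb–Robinson bound for the modular flow from a linear self-consistent inequality.

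## 1 Introduction

De Roeck and Schütz [DS] constructed an exponentially local dressing transformation for non-self-adjoint perturbations of independent spins. Their motivation was to understand stationary states of Markov generators, and eventually of Glauber dynamics and its quantum versions. They obtain a formula for the Radon–Nikodym derivative of the perturbed stationary state. For classical spins, they expect a cluster expansion to turn it into the exponential of a local potential.

For quantum spins this last step meets a basic obstacle. Cluster expansions control a density matrix $\rho$, but the usual passage to $\log\rho$ requires commuting weights. The same obstacle appears in equilibrium, when one asks whether a reduced state of a high-temperature Gibbs state has a local Hamiltonian.

We remove this obstacle. The reference state may be the Gibbs state of any commuting finite-range Hamiltonian at any temperature. This lets us go beyond independent spins and treat Glauber dynamics at all temperatures above the critical one.

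### 1.1 Outline

Suppose that $\rho=M\rho_0$, where $\rho_0$ is the reference state and $M$ is a sum over families of disjoint polymers with small operator weights. Switch off the polymers near a site $z$ continuously. Along this path $\dot\rho=A\rho$, where $A$ is small and localized near $z$. No logarithm is needed to see this. On the other hand,
$$
\frac{d}{d\theta}\log\rho=\int k(u)\,\rho^{iu}\,\frac{A+A^*}{2}\,\rho^{-iu}\,du,\qquad 0\le k(u)\le\pi e^{-\pi|u|}.
$$
So $\log\rho$ is local if the modular flow $O\mapsto\rho^{iu}O\rho^{-iu}$ obeys a Lieb–Robinson bound. This looks circular, since the flow is generated by $\log\rho$.

We break the circle by treating all choices of the polymer strengths at once. When the polymers near $z$ are off, the flow of a distant observable does not reach $z$ at all. Duhamel's formula therefore bounds the commutator of an evolved observable with spin $z$ by a small multiple of similar commutators at nearby sites and other times. This inequality is *linear*. It is not causal, because $u$ ranges over the whole line, but the decay of $k$ allows us to close it with the weight $e^{|t|}$.

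### 1.2 Comparison with related work

For classical spins, the Gibbs property of stationary measures at high noise or weak coupling goes back to [LMS, MN]. Its preservation under decimation at high temperature, and under short stochastic evolutions, is also known; it can fail outside these regimes [EFS, EFHR].

For quantum generators, uniqueness and stability of the stationary state were studied in [CLMP, CDS, DS]. Crawford and De Roeck [CD] proved that exponential relaxation of Ising Glauber dynamics survives classical non-reversible perturbations in the whole regime considered here. These works do not produce a Hamiltonian for the quantum stationary state. The Gibbs property in [DMNS] concerns classical restrictions of quantum states.

Locality of the Hamiltonian of a reduced high-temperature state was claimed in [KKB], but the convergence proof for the expansion used there has a gap, see [BCP, Ku]. It was proved under a commutativity hypothesis in [BCP]. The bounds in [Ku] hold at all temperatures but deteriorate with the size of the regions.

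Decay of conditional mutual information has been proved by other methods for Gibbs states [CR, BLMT], for fixed points of rapidly mixing generators [RSCA], and for noisy classical and stabilizer Gibbs states [ZG]. These are bounds on an expectation value of logarithms. We control the logarithms in operator norm. We know of no earlier proof of Theorems 2.1–2.5 in their non-commutative generality.

Several ingredients are borrowed. Lemma 3.1 is an operator version of Dobrushin's induction for polymer models [Do]. Lemma 3.2 is a variant of formulas in quantum belief propagation [Ha] and in [SBT]. The space-time blocks in Lemma 3.6 follow the classical arguments of [LS, CD, Ott]. The new step is the bootstrap of Section 3.1.

## 2 Setup and Results

**Quantum spin system.** Let $\Lambda$ be a finite set with a metric $d$ and a finite-dimensional Hilbert space at each site. We write $\mathcal A_X$ for the operators supported in $X$, and $X[r]$ for the $r$-neighbourhood of $X$ in $\Lambda$. In the applications, $\Lambda$ is a subset of $\mathbb Z^\nu$ or a discrete torus, with the $\ell^\infty$ distance. Channels and Lindblad generators act on states and are measured in the diamond norm. For a family $(a_Z)$ of operators or superoperators supported in $Z$, set
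$$
\|a\|_\kappa=\sup_x\sum_{Z\ni x}e^{\kappa(|Z|+\operatorname{diam}Z)}\|a_Z\|.
$$
No constant below depends on the volume.

**Gibbs states.** A self-adjoint operator $\varphi$ is *$(c,\mu)$-localized at $v$* if $\|\varphi\|\le c$ and
$$
\|[\varphi,O]\|\le c\,e^{-\mu d(v,X)}\|O\|\qquad\text{for all }X\subset\Lambda,\ O\in\mathcal A_X .
$$
A positive operator $\rho$ is *$(c,\mu)$-Gibbs over $H_0$* if
$$
\rho\propto\exp\Big(-H_0-\sum_{x\in\Lambda}\varphi_x\Big),\qquad \varphi_x\ \ (c,\mu)\text{-localized at }x .
$$
Averaging over the unitaries outside balls gives $\varphi_x=\sum_{r\ge0}\Phi_{x,r}$ with $\Phi_{x,r}\in\mathcal A_{x[r]}$ and $\|\Phi_{x,r}\|\le2ce^{-\mu r}$. So this is the usual notion of an exponentially decaying interaction.

**Polymer expansions.** Let $H_0=\sum_Zh_Z$, where the $h_Z\in\mathcal A_Z$ are self-adjoint, commute with each other, and have $\operatorname{diam}Z\le R$. Put $\rho_0=e^{-H_0}$ and $m=\max_x|x[R]|$.

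Let $\mathbb V\supset\Lambda$ be a finite set with a pseudo-metric extending $d$. The points of $\mathbb V\setminus\Lambda$ carry no spin; they will represent past times or traced-out sites. Each non-empty $\gamma\subset\mathbb V$, called a polymer, has a weight $w_\gamma\in\mathcal A_{\gamma\cap\Lambda}$. For $U\subset\mathbb V$ define
$$
M_U=\sum_{\{\gamma_1,\dots,\gamma_n\}}w_{\gamma_1}\cdots w_{\gamma_n},\qquad \rho_U=M_U\rho_0 .
$$
The sum runs over families of pairwise disjoint polymers in $U$, and the empty family contributes $1$. We assume that
$$
w_\gamma\rho_0\ \text{ is self-adjoint for all }\gamma,\qquad
\sup_{v\in\mathbb V}\sum_{\gamma\ni v}8^{|\gamma|}e^{\mu\operatorname{diam}\gamma}\|w_\gamma\|\le\eta. \tag{2.1}
$$

**Theorem 2.1 (locality of the logarithm).** *Assume (2.1) with $\mu>0$ and $12me^{\mu R}\eta\le1$. Then every $\rho_U$ is positive definite, and for $v\in U$ the operator*
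$$
\log\rho_U-\log\rho_{U\setminus\{v\}}
$$
*is $(6e^{\mu R}\eta,\mu)$-localized at $v$. In particular, $\rho_{\mathbb V}$ is $(6e^{\mu R}\eta,\mu)$-Gibbs over $H_0$.*

The bounds do not depend on the local dimensions or on the size of $H_0$.

### 2.1 Stationary states of weakly coupled open spins

Let $l_x$ be single-site Lindblad generators with stationary states $\rho_x\ge\lambda>0$. With $P_x=\rho_x\operatorname{Tr}_x$, assume that $\|e^{tl_x}-P_x\|\le C_0e^{-gt}$ for some $g>0$. No detailed balance is required. Consider
$$
\mathcal L=\sum_xl_x+\sum_Z\mathcal V_Z,
$$
where each $\mathcal V_Z$ is a Lindblad generator on $Z$, for instance $-i[V_Z,\cdot\,]$.

**Theorem 2.2 (weak coupling).** *For every $\mu>0$ there are $\kappa,\epsilon_0,C>0$, depending only on $\mu,\lambda,C_0,g$, with the following property. If $\epsilon=\|\mathcal V\|_\kappa\le\epsilon_0$, then $\mathcal L$ has a unique stationary state, and this state is $(C\epsilon,\mu)$-Gibbs over $-\sum_x\log\rho_x$.*

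### 2.2 Perturbed Glauber dynamics

Let $\Lambda=(\mathbb Z/L\mathbb Z)^\nu$ carry qubits, and let
$$
H_0=-\beta\sum_{\langle x,y\rangle}\sigma^z_x\sigma^z_y-\beta h\sum_x\sigma^z_x,\qquad\beta>0 .
$$
Let $\mathcal G_x$ be the channel that measures $\sigma^z$ at the neighbours of $x$ and then replaces spin $x$ by its conditional Gibbs state. On diagonal states, $\sum_x(\mathcal G_x-\mathrm{id})$ generates the heat-bath dynamics. Consider
$$
\mathcal L=\sum_x(\mathcal G_x-\mathrm{id})+\sum_{\operatorname{diam}Z\le r_0}\mathcal V_Z,\qquad\|\mathcal V_Z\|\le\epsilon,
$$
with arbitrary Lindblad generators $\mathcal V_Z$.

**Theorem 2.3 (the Ising uniqueness regime).** *Suppose that $\beta<\beta_c(\nu)$ or $h\ne0$. There are $\epsilon_0,\mu,C,L_0>0$, depending only on $\nu,\beta,h,r_0$, such that for $\epsilon\le\epsilon_0$ and $L\ge L_0$ the generator $\mathcal L$ has a unique stationary state, and this state is $(C\sqrt\epsilon,\mu)$-Gibbs over $H_0$.*

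The perturbation may be a transverse field or a non-reversible drive. After a rescaling of time, it may also be any small finite-range change of the classical flip rates.

We use one published result. In this regime, the heat-bath dynamics $a(t)$ on $\mathbb Z^\nu$, started from all $+$ or all $-$, satisfies
$$
\mathbb E_+[a_0(t)]-\mathbb E_-[a_0(t)]\le Ce^{-ct}\qquad\text{for some }C,c>0. \tag{2.2}
$$
For $\beta<\beta_c$ this follows from [MO] and [ABF], and for $h\neq0$ it is proved in [CD]; see also [Ott].

### 2.3 Reduced states and noise

In the next theorem, $\rho$ is either the stationary state of Theorem 2.2, or an equilibrium state
$$
\rho\propto e^{-H},\qquad H=\sum_xh_x+\sum_ZV_Z,\qquad\epsilon=\|V\|_\kappa,
$$
where the $V_Z$ are self-adjoint and $\rho_x=e^{-h_x}\ge\lambda$ are density matrices. This includes every finite-range Hamiltonian at high temperature. We write $\rho^{(X)}$ for the reduced state on $X$.

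**Theorem 2.4 (effective Hamiltonians).** *For every $\mu>0$ there are $\kappa,\epsilon_0,C$ such that the following hold for $\epsilon\le\epsilon_0$.*

*(a) If $\mathcal N_x$ are single-site channels with $\mathcal N_x(\rho_x)\ge\lambda/2$, then $(\bigotimes_x\mathcal N_x)(\rho)$ is $(C\epsilon,\mu)$-Gibbs over $-\sum_x\log\mathcal N_x(\rho_x)$. In particular, every reduced state $\rho^{(X)}$ is Gibbs, uniformly in $X$.*

*(b) In the equilibrium case, let $H_X$ be the sum of the terms of $H$ supported in $X$. Then*
$$
-\log\rho^{(X)}=H_X+\sum_{v\in\Lambda\setminus X}\varphi_v+\mathrm{const},
$$
*where $\varphi_v\in\mathcal A_X$ is $(C\epsilon,\mu)$-localized at $v$ and $\|\varphi_v\|\le C\epsilon\,e^{-\mu d(v,X)}$.*

*(c) For any disjoint $X_1,X_2,X_3\subset\Lambda$,*
$$
\big\|\log\rho^{(X_1X_2X_3)}+\log\rho^{(X_2)}-\log\rho^{(X_1X_2)}-\log\rho^{(X_2X_3)}\big\|
\le C\epsilon\min(|X_1|,|X_3|)\,e^{-\mu d(X_1,X_3)/3}.
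$$

The expectation of the operator in (c) is the conditional mutual information. The three sets need not cover $\Lambda$. By grouping sites, (a) also covers block-spin transformations.

**Theorem 2.5 (weak noise at any temperature).** *Let $H_0$ be a commuting Hamiltonian of range $R$, with bounded local dimension and $\sum_{Z\ni x}\|h_Z\|\le J$. For every $\mu>0$ there are $\epsilon_0,C$ such that, if the channels $\mathcal N_x$ satisfy $\|\mathcal N_x-\mathrm{id}\|\le\epsilon\le\epsilon_0$, then $(\bigotimes_x\mathcal N_x)(e^{-H_0})$ is $(C\epsilon,\mu)$-Gibbs over $H_0$.*

**Infinite volume and limitations.** Along any sequence of volumes increasing to $\mathbb Z^\nu$, we can pass to a subsequence on which all $\Phi_{x,r}$ converge. The corresponding dynamics then converge by the Lieb–Robinson bound. Hence every limit of the stationary states above is a KMS state of an exponentially decaying interaction [BR, Prop. 5.3.25].

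Our decay is exponential in the diameter of the support. We do not prove decay exponential in its cardinality, which is the notion used in [DS], nor analyticity of the interaction in the coupling. Theorem 2.3 says nothing about the coexistence line.

## 3 The Proof: Using a Self-Consistent Lieb–Robinson Bound

All lemmata are proved in Section 4. For an operator $Y$ and a site $z\in\Lambda$, put
$$
\delta_z(Y)=\sup\{\|[B,Y]\|:B\in\mathcal A_{\{z\}},\ \|B\|\le1\}.
$$
For a family $s=(s_\gamma)$ of numbers in $[0,1]$, let $M^s_U$ be defined with the weights $s_\gamma w_\gamma$. These weights still satisfy (2.1). Set $\rho^s=M^s_{\mathbb V}\rho_0$, and note that every $\rho_U$ is of this form. Lemmata 3.1 and 3.3 are stated under the assumptions of Theorem 2.1.

**Lemma 3.1.** *All $M^s_U$ are invertible and all $\rho^s$ are positive definite. Let $f:\mathbb V\to(0,\infty)$ satisfy $f(u)\le e^{\mu d(u,v)}f(v)$ for all $u,v$, and let $\delta_z(Y)\le f(z)$ for all $z\in\Lambda$. Then the operators $T^s_\gamma=w_\gamma M^s_{\mathbb V\setminus\gamma}(M^s_{\mathbb V})^{-1}$ satisfy*
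$$
\sum_{\gamma\ni v}\|T^s_\gamma\|\le\eta,\qquad\sum_{\gamma\ni v}\|[T^s_\gamma,Y]\|\le\eta f(v),
$$
*and so do their adjoints.*

**Lemma 3.2.** *Let $\rho(\theta)$ be a differentiable path of positive definite matrices with $\dot\rho=A\rho$. Then, with $\operatorname{Re}A=(A+A^*)/2$,*
$$
\frac{d}{d\theta}\log\rho=\int_{\mathbb R}k(u)\,\rho^{iu}(\operatorname{Re}A)\rho^{-iu}\,du,\qquad k(u)=\frac{\pi}{4\cosh^2(\pi u/2)} .
$$
*Moreover, $\int k=1$ and $\int k(u)e^{|u|}du\le3$.*

Write $\tau^s_t(O)=(\rho^s)^{it}O(\rho^s)^{-it}$ for the modular flow.

**Lemma 3.3.** *If $s_\gamma=0$ for all $\gamma$ meeting $z[R]$, then $\tau^s_t(\mathcal A_{\{z\}})\subset\mathcal A_{z[R]}$ for all $t$.*

Given $s$ and $S\subset\mathbb V$, let $s(\theta)$, $0\le\theta\le1$, be obtained by multiplying $s_\gamma$ by $\theta$ whenever $\gamma$ meets $S$. Since $\partial M^s_{\mathbb V}/\partial s_\gamma=w_\gamma M^s_{\mathbb V\setminus\gamma}$, we have
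$$
\frac{d}{d\theta}\rho^{s(\theta)}=A_\theta\,\rho^{s(\theta)},\qquad A_\theta=\sum_{\gamma\cap S\ne\emptyset}s_\gamma T_\gamma^{s(\theta)} . \tag{3.1}
$$

### 3.1 Closing the bootstrap

We claim that for all $s$, $t$, $z$ and $O\in\mathcal A_X$,
$$
\delta_z\big(\tau^s_t(O)\big)\le2e^{\mu R}\,\|O\|\,e^{|t|-\mu d(z,X)}. \tag{3.2}
$$
Fix $O$ with $\|O\|=1$, and define
$$
K=\sup_{s,t,z}\ \delta_z\big(\tau^s_t(O)\big)\,e^{-|t|+\mu d(z,X)} .
$$
This is finite, because $\Lambda$ is finite and $\delta_z\le2$. Sites with $d(z,X)\le R$ contribute at most $2e^{\mu R}$.

Let $d(z,X)>R$, and use the path (3.1) with $S=z[R]$. Abbreviate $\tau=\tau^{s(\theta)}$. Duhamel's formula and Lemma 3.2 give
$$
\frac{d}{d\theta}\tau_t(O)=i\int_0^tdt'\int du\,k(u)\,\tau_{t-t'+u}\Big(\big[\operatorname{Re}A_\theta,\tau_{t'-u}(O)\big]\Big).
$$
By the definition of $K$, Lemma 3.1 applies to $Y=\tau_{t'-u}(O)$ with $f(v)=Ke^{|t'|+|u|-\mu d(v,X)}$. Summing over the at most $m$ points of $S$, we get
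$$
\big\|[\operatorname{Re}A_\theta,\tau_{t'-u}(O)]\big\|\le me^{\mu R}\eta\,K\,e^{|t'|+|u|-\mu d(z,X)} .
$$
Integration over $u$, $t'$ and $\theta$ yields
$$
\big\|\tau^s_t(O)-\tau^{s(0)}_t(O)\big\|\le3me^{\mu R}\eta\,K\,e^{|t|-\mu d(z,X)} .
$$
By Lemma 3.3, $\tau^{s(0)}_t(O)$ commutes with $\mathcal A_{\{z\}}$, since $z[R]$ is disjoint from $X$. The contribution of $z$ to the supremum is therefore at most $6me^{\mu R}\eta K\le K/2$. Thus $K\le\max(2e^{\mu R},K/2)$, which proves (3.2).

### 3.2 Locality of the logarithm

Take $s_\gamma=1$ for $\gamma\subset U$ and $s_\gamma=0$ otherwise, and take $S=\{v\}$. Then
$$
\log\rho_U-\log\rho_{U\setminus\{v\}}=\int_0^1d\theta\int du\,k(u)\,\tau^{s(\theta)}_u(\operatorname{Re}A_\theta).
$$
The norm of this operator is at most $\eta$. For $O\in\mathcal A_X$, Lemma 3.1 and (3.2) give
$$
\|[\tau_u(\operatorname{Re}A_\theta),O]\|=\|[\operatorname{Re}A_\theta,\tau_{-u}(O)]\|\le2e^{\mu R}\eta\,\|O\|\,e^{|u|-\mu d(v,X)} .
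$$
Integrating proves the localization at $v$.

Finally, $M_{\mathbb V\setminus\Lambda}$ is a positive scalar. Starting from $U=\mathbb V\setminus\Lambda$ and adding the sites of $\Lambda$ one at a time proves the Gibbs property. This completes the proof of Theorem 2.1. ∎

### 3.3 The applications

It remains to supply polymer expansions. They are built from *pieces* $p$, each with a non-empty footprint $\bar p\subset\mathbb V$. A set $\Gamma$ of pieces is connected if its overlap graph is connected, and $\bar\Gamma$ denotes the union of its footprints. Connected sets with the same footprint are combined into one polymer by adding their weights. The following counting bound is standard.

**Lemma 3.4.** *Let $a(p)\ge0$ and $\kappa\geq0$. If $\sup_v\sum_{\bar p\ni v}a(p)e^{(\kappa+1)|\bar p|+\kappa\operatorname{diam}\bar p}\le\eta\le1$, then*
$$
\sup_v\sum_{\Gamma\text{ connected},\ \bar\Gamma\ni v}e^{\kappa(|\bar\Gamma|+\operatorname{diam}\bar\Gamma)}\prod_{p\in\Gamma}a(p)\le\eta .
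$$

**Lemma 3.5.** *For every $\kappa'>0$ there are $\kappa,\epsilon_0,C,T$ such that the following holds for $\epsilon\le\epsilon_0$. The generator of Section 2.1 has a unique stationary state, which attracts all states. Each state $e^{NT\mathcal L}(\bigotimes_x\rho_x)$, $N\ge1$, and the operator $e^{-H}$ of Section 2.3, can be written as*
$$
\sum_{\{\gamma_j\}\text{ disjoint}}\ \bigotimes_ju_{\gamma_j}\otimes\bigotimes_{x\in\Lambda\setminus\bigcup_j\gamma_j}\rho_x, \tag{3.3}
$$
*where the $u_\gamma$ are self-adjoint operators on $\gamma\cap\Lambda$ whose trace norms satisfy*
$$
\sup_v\sum_{\gamma\ni v}e^{\kappa'(|\gamma|+\operatorname{diam}\gamma)}\|u_\gamma\|_1\le C\epsilon .
$$
*For $e^{-H}$ we have $\mathbb V=\Lambda$, and keeping only the polymers in $X$ gives $e^{-H_X}\otimes\bigotimes_{x\notin X}\rho_x$.*

**Lemma 3.6.** *In the setting of Theorem 2.3 there are $T,\ell,C,\epsilon_0,L_0$ such that the following holds for $\epsilon\le\epsilon_0$ and $L\geq L_0$. The generator $\mathcal L$ has a unique stationary state, which attracts all states. Group the spins into blocks with sides between $\ell$ and $2\ell$, and regard the blocks as sites. Then, for every $N\geq1$, we have $e^{NT\mathcal L}(\rho_0)=M_{\mathbb V}\rho_0$ with weights satisfying (2.1) for $\mu=R=1$ and $\eta=C\sqrt\epsilon$.*

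In a fixed volume, being $(c,\mu)$-Gibbs over $H_0$ is preserved under limits of states, because the $\varphi_x$ range over a compact set. So it suffices to treat the times $NT$.

**Proof of Theorems 2.2 and 2.4(a).** Single-site channels preserve the form (3.3) and do not increase trace norms. After applying them, set
$$
w_\gamma=\mathcal N(u_\gamma)\bigotimes_{x\in\gamma\cap\Lambda}\mathcal N_x(\rho_x)^{-1},\qquad \mathcal N=\bigotimes_x\mathcal N_x .
$$
Then $\|w_\gamma\|\le(2/\lambda)^{|\gamma|}\|u_\gamma\|_1$. For $\kappa'=\max(\mu,\log(16/\lambda))$, condition (2.1) holds with $\rho_0=\bigotimes_x\mathcal N_x(\rho_x)$, $R=0$ and $\eta=C\epsilon$. Theorem 2.1 applies. Identity channels give Theorem 2.2, and partial traces give the reduced states. ∎

**Proof of Theorem 2.4(b).** Trace out $\Lambda\setminus X$ and regard its points as vertices without spin. Then $\rho_U=e^{-H_X}$ for $U=X$. Add the vertices $v\in\Lambda\setminus X$ one at a time and apply Theorem 2.1. By averaging over the unitaries in $\mathcal A_X$, each increment lies within $C\epsilon e^{-\mu d(v,X)}$ of a scalar, which we subtract. ∎

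**Proof of Theorem 2.4(c).** Apply (a) to the erasure channels
$$
\mathcal N_x(\omega)=\tfrac12|0\rangle\langle0|\otimes\omega+\tfrac12|1\rangle\langle1|\otimes\frac{\mathbb 1}{D_x}\operatorname{Tr}\omega,
$$
where $D_x$ is the local dimension. The logarithm of the output is block diagonal in the flags. If the flags equal $1$ exactly on $S$, its block is $\log\rho^{(\Lambda\setminus S)}$ plus a scalar that is affine in the flags.

Let $F_i$ be conjugation by the unitary that flips all flags in $X_i$. Apply $(F_1-\mathrm{id})(F_3-\mathrm{id})$ to the logarithm. The block with $S=\Lambda\setminus(X_1\cup X_2\cup X_3)$ is the operator in (c). Single-site terms drop out, and each $\varphi_x$ contributes at most
$$
2C\epsilon\,e^{-\mu\max(d(x,X_1),d(x,X_3))}\le2C\epsilon\,e^{-\mu d(X_1,X_3)/3}\,e^{-\mu d(x,X_i)/3},\qquad i=1,3 .
$$
Summing over $x$ proves the bound. ∎

**Proof of Theorem 2.3.** Apply Theorem 2.1 to Lemma 3.6, and assign each block to one of its sites. The decay rate in lattice units is $1/(2\ell)$. ∎

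**Proof of Theorem 2.5.** For $Y\subset\Lambda$, let $\mathcal D_Y=\bigotimes_{x\in Y}(\mathcal N_x-\mathrm{id})$, and let $h^Y$ be the sum of the terms of $H_0$ meeting $Y$. Then
$$
\Big(\bigotimes_x\mathcal N_x\Big)(\rho_0)\,\rho_0^{-1}=\sum_Yw(Y),\qquad w(Y)=\mathcal D_Y(\rho_0)\rho_0^{-1}=\mathcal D_Y(e^{-h^Y})\,e^{h^Y}.
$$
The operator $w(Y)$ is supported in $Y[R]$ and has norm at most $(C\epsilon)^{|Y|}$, and $w(Y)\rho_0$ is self-adjoint. Regard sites $x$ as pieces with footprints $x[R]$. Then $w(Y)$ factorizes over connected components. Lemma 3.4 gives (2.1) with $\eta=O(\epsilon)$, and Theorem 2.1 applies. ∎

## 4 Proofs of the Lemmata

### Proof of Lemma 3.1

We suppress $s$. Averaging $Y$ over the unitaries at the sites of $\gamma\cap\Lambda$ changes it by at most $\sum_z\delta_z(Y)$, and the average commutes with $w_\gamma$. Hence
$$
\|[w_\gamma,Y]\|\le2|\gamma|\,\|w_\gamma\|\,e^{\mu\operatorname{diam}\gamma}f(v),\qquad v\in\gamma. \tag{4.1}
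$$
We show by induction on $|U|$ that $M_U$ is invertible and that $Q_{U,v}=M_UM_{U\setminus\{v\}}^{-1}$ satisfies
$$
\|Q_{U,v}-1\|\le\tfrac12,\qquad\|[Q_{U,v},Y]\|\le f(v). \tag{4.2}
$$
These bounds imply $\|Q_{U,v}^{-1}\|\le2$ and $\|[Q_{U,v}^{-1},Y]\|\le4f(v)$.

Let $v\in\gamma$ and $U\setminus\gamma\subset U'\subset U$, and suppose that (4.2) holds for all subsets of $U'$. Remove the points of $\gamma$ from $U'$ one at a time. This writes $M_{U\setminus\gamma}M_{U'}^{-1}$ as an ordered product of at most $|\gamma|$ factors $Q_{U'',u}^{-1}$, with $u\in\gamma$ and $U''\subset U'$. By (4.1) and the Leibniz rule, $T=w_\gamma M_{U\setminus\gamma}M_{U'}^{-1}$ satisfies
$$
\|T\|\le2^{|\gamma|}\|w_\gamma\|,\qquad
\|[T,Y]\|\le4|\gamma|\,2^{|\gamma|}e^{\mu\operatorname{diam}\gamma}\|w_\gamma\|f(v). \tag{4.3}
$$
Note that $4n2^n\le8^n$ for $n\geq1$.

Distinguishing whether $v$ is covered by a polymer, we have
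$$
Q_{U,v}=1+\sum_{v\in\gamma\subset U}s_\gamma w_\gamma M_{U\setminus\gamma}M_{U\setminus\{v\}}^{-1}.
$$
So (4.3) with $U'=U\setminus\{v\}$ and (2.1) give (4.2), since $\eta\le1/12$. It follows that $M_U=Q_{U,v}M_{U\setminus\{v\}}$ is invertible, which closes the induction.

Taking $U'=U=\mathbb V$ in (4.3) gives the bounds on $T_\gamma^s$. They hold for the adjoints because $\delta_z(Y^*)=\delta_z(Y)$.

Finally, $w_\gamma\rho_0=\rho_0w_\gamma^*$, and the weights of disjoint polymers commute. So $\rho^s$ is self-adjoint. It is invertible for all $s$ and equals $\rho_0$ at $s=0$. By continuity it is positive definite. ∎

### Proof of Lemma 3.2

Work in an eigenbasis of $\rho$, with eigenvalues $e^{\lambda_i}$, and put $\omega=\lambda_i-\lambda_j$. Since $\dot\rho$ is self-adjoint,
$$
\Big(\frac{d}{d\theta}\log\rho\Big)_{ij}=\frac{\omega\,\dot\rho_{ij}}{e^{\lambda_i}-e^{\lambda_j}},\qquad(A+A^*)_{ij}=(e^{-\lambda_i}+e^{-\lambda_j})\dot\rho_{ij}.
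$$
The first expression is therefore $(\operatorname{Re}A)_{ij}\,\omega/\sinh\omega$, with the continuous extension at $\omega=0$. Now use
$$
\int k(u)e^{i\omega u}du=\frac{\omega}{\sinh\omega}.
$$
The last claim follows from $k(u)\le\pi e^{-\pi|u|}$ and $2\pi/(\pi-1)<3$. ∎

### Proof of Lemma 3.3

Let $h=\sum_{Z\ni z}h_Z\in\mathcal A_{z[R]}$. By assumption, $M^s_{\mathbb V}$ is supported outside $z[R]$. Hence $\rho'=M^s_{\mathbb V}e^{-(H_0-h)}$ commutes with $h$ and with $\mathcal A_{\{z\}}$, and $\rho^s=e^{-h}\rho'$. It follows that $\rho'>0$ and $\tau^s_t(B)=e^{-ith}Be^{ith}$ for $B\in\mathcal A_{\{z\}}$. ∎

### Proof of Lemma 3.4

Size and diameter are subadditive on connected unions, so we can absorb their exponentials into $a$ and take $\kappa=0$. Let $t_n(p)$ be the total weight of trees of overlapping pieces with root $p$ and depth at most $n$, in which the children of each vertex are distinct. By induction,
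$$
t_{n+1}(p)\le a(p)\exp\Big(\sum_{\bar p'\cap\bar p\ne\emptyset}t_n(p')\Big)\le a(p)e^{|\bar p|}.
$$
Every connected $\Gamma$ with $v\in\bar\Gamma$ has a spanning tree whose root covers $v$. Summing over the root finishes the proof. ∎

### Proof of Lemma 3.5

*Relaxation.* This is the usual oscillation estimate. Let $O_t=e^{t\mathcal L^*}O$ and $q(t)=\max_x\|(\mathrm{id}-P_x^*)O_t\|$. Since $\mathcal V_Z^*$ annihilates operators that are trivial on $Z$, we have $\|\mathcal V_Z^*O_t\|\le|Z|\,\|\mathcal V_Z\|\,q(t)$. Duhamel's formula, applied to the terms $\mathcal V_Z$ with $Z\ni x$, gives for $\kappa\ge1$
$$
q(t)\le C_0e^{-gt}\|O\|+C_0\epsilon\int_0^te^{-g(t-t')}q(t')\,dt' .
$$
So $q(t)\to0$ if $C_0\epsilon<g$. Thus $O_t$ approaches the scalars, and all states converge to a single stationary state.

*Expansion.* Divide time into $N$ slabs of length $T$, and expand each $e^{T\mathcal L}$ in a Dyson series in the $\mathcal V_Z$. Consider the sum of the terms in which exactly the sets of a collection $\mathcal S$ occur. By inclusion–exclusion, it preserves self-adjointness and factorizes over the connected components of $\mathcal S$. Its norm is at most $\prod_{Z\in\mathcal S}(e^{T\|\mathcal V_Z\|}-1)$. At each site not covered by $\mathcal S$, write $e^{Tl_x}=P_x+(e^{Tl_x}-P_x)$.

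A term of the resulting expansion is labelled by a set of pieces of two kinds:

- $(Z,n)$, an interaction in slab $n$, with weight $2T\|\mathcal V_Z\|$ (we take $T\epsilon_0\le1$);
- $(x,n)$, a factor $e^{Tl_x}-P_x$ in slab $n$, with weight $C_0e^{-gT}$.

Let $\mathbb V=\Lambda\times\{0,\dots,N\}$ with the spatial distance, and identify $\Lambda$ with level $N$. The footprints are $Z\times\{n-1,n\}$ and $\{x\}\times\{n-1,n\}$.

A site not covered in a slab is traced out and prepared afresh in the state $\rho_x$. Each term therefore factorizes over connected sets of pieces $\Gamma$. This gives (3.3), with $\|u_\Gamma\|_1$ bounded by the product of the weights.

Take $\kappa=2\kappa'+2$. Choose $T$ large and then $\epsilon_0$ small, so that Lemma 3.4 applies with exponent $\kappa'$ and $\eta=1$. If $\Gamma$ contains no interaction, then $u_\Gamma=0$, because $(e^{Tl_x}-P_x)\rho_x=0$. Every remaining product of weights has degree at least one in $\mathcal V$. The bound therefore improves to $\epsilon/\epsilon_0$.

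For $e^{-H}$, expand in the $V_Z$ in the same way, with a single slab and pieces $Z\subset\Lambda$. As $h_x\ge0$, a connected collection $\mathcal S$ contributes a self-adjoint operator of norm at most $\prod_{Z\in\mathcal S}(e^{\|V_Z\|}-1)$. Passing to the trace norm costs at most $1/\lambda$ per site, which we absorb by increasing $\kappa$. Lemma 3.4 gives the bound, and the last assertion is immediate from the construction. ∎

### Proof of Lemma 3.6

*Uniqueness.* Expand $e^{t\mathcal L}$ in the channels $\mathcal G_x$. All terms are completely positive. The term in which every site is updated once, in a fixed order, is a positive multiple of $\prod_x\mathcal G_x+O(t)$. For small $t$, it maps every state to an operator bounded below by a fixed positive multiple of the identity. Doeblin's argument gives uniqueness and convergence.

*Step 1: random maps.* Write the evolved state as $M\rho_0$. Let $N_x$ consist of $x$ and its neighbours. For $\xi\in[0,1]$, let $g_{x,\xi}$ be the map on configurations that sets spin $x$ to $+$ if $\xi$ is at most its conditional probability of being $+$, and to $-$ otherwise. Define an *update*, with support $N_x$, by
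$$
(\psi_{x,\xi}M)_{a,a'}=\mathbf 1(a=a'\text{ on }N_x)\,M_{g_{x,\xi}a,\;g_{x,\xi}a'} .
$$
It is unital and completely positive. Comparing matrix elements gives
$$
\mathcal G_x(M\rho_0)\rho_0^{-1}=\int_0^1\psi_{x,\xi}M\,d\xi .
$$
The map $M\mapsto\mathcal V_Z(M\rho_0)\rho_0^{-1}$ involves only the Ising terms meeting $Z$. It is thus supported in $Z[1]$, and its completely bounded norm is at most $r=C\epsilon$. Define an *insertion* by
$$
\psi_ZM=M+r^{-1}\mathcal V_Z(M\rho_0)\rho_0^{-1}.
$$
It has norm at most $2$.

Both kinds of maps preserve the property that $M\rho_0$ is self-adjoint. For updates, this holds because $g_{x,\xi}$ does not change the ratio of the Gibbs weights of two configurations that agree on $N_x$.

Place updates at rate $1$ per site, with uniform marks $\xi$, and insertions at rate $r$ per set $Z$, according to independent Poisson processes. Then $e^{t\mathcal L}(\rho_0)\rho_0^{-1}$ is the expectation of the time-ordered product of these events applied to $1$.

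*Step 2: good cells.* Use slabs of length $T$, and a grid of blocks with sides between $\ell$ and $2\ell$, where $r_0+2<\ell\le L/10$. For a union of blocks $\Delta$, let $\Delta^+$ include all blocks touching it, also diagonally. A *chain* is a time-ordered sequence of events in one slab in which consecutive supports overlap.

Let $G$ be the composition of the maps $g_{x,\xi}$ of a slab, with the earliest on the left. A cell $(q,n)$, consisting of a block and a slab, is *good* if in slab $n$:

1. no insertion meets $q^+$;
2. no chain of updates meets both $q$ and the complement of $q^+$;
3. every site of $q$ is updated, and $(Ga)|_q$ does not depend on $a$.

The value $(Ga)_x$ is determined through chains starting with an update at $x$. Goodness therefore depends only on the events meeting $q^+$.

The three conditions fail with total probability at most
$$
p=C\ell^\nu\Big(\epsilon T+\frac{(5^\nu T)^{\lfloor\ell/2\rfloor}}{\lfloor\ell/2\rfloor!}+e^{-cT}\Big).
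$$
The second term counts chains. For the third, the maps $g_{x,\xi}$ are monotone, so it suffices to compare the configurations all $+$ and all $-$. Given condition 2, the comparison is the same as on $\mathbb Z^\nu$, where (2.2) applies. Take $\ell$ a large multiple of $T$, then $T$ large, and then $\epsilon_0$ small. This makes $p$ as small as we wish.

Let $\Delta_n$ be the union of the bad blocks in slab $n$, with $\Delta_0=\emptyset$. By conditions 1 and 2, a chain meeting a good block $q$ stays in $q^+$ and contains no insertion. Consequently, a chain meeting $\Delta_n$ stays in $\Delta_n^+$.

*Step 3: two locality properties.* Let $\Psi_n$ be the product of the events in slab $n$.

(A) *For every $M$, the operator $\Psi_nM$ is supported in $\Delta_n^+$ and is diagonal in the spins outside $\Delta_n$.*

Consider the events that end a chain whose first event meets a good block. They are all updates. They can be commuted to the end of the slab, because any later event overlapping one of them is again of this kind. Hence
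$$
(\Psi_nM)_{a,a'}=\chi(a,a')\,M'_{G'a,\,G'a'} .
$$
Here $M'$ is the result of the other events, $G'$ is the composition of the classical maps of these updates, and $\chi$ indicates that $a=a'$ on their supports.

By condition 3, $\chi$ forces $a=a'$ on the good blocks. On these blocks $G'a=Ga$ is constant. On $\Delta_n$, the configuration $G'a$ depends only on $a|_{\Delta_n^+}$. This proves (A).

(B) *If $M$ is supported in $\Delta_{n-1}^+$, then $\Psi_nM$ is unchanged when we keep only the events supported in $(\Delta_{n-1}\cup\Delta_n)^{++}$.*

Consider the events that end a chain whose first event is an insertion or meets $\Delta_{n-1}^+$. By Step 2 they lie in the stated region. All other events can be commuted to the beginning of the slab. They are unital and supported away from $M$, so they act trivially. This proves (B).

*Step 4: polymers.* For any set $\Gamma$ of cells, let $\Gamma_n$ be the union of its blocks in slab $n$. Define $M(\Gamma)$ by starting from $1$ and performing two operations for $n=1,\dots,N$:

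- apply the events of slab $n$ supported in $(\Gamma_{n-1}\cup\Gamma_n)^{++}$;
- apply $\psi_{x,0}$ at every site $x\notin\Gamma_n^+$.

The second operation is a tensor product of single-site maps. It evaluates the spins outside $\Gamma_n^+$ at $+$ and dephases their neighbours, so its output is supported in $\Gamma_n^+$. By (A) and (B), if $\Gamma$ is the set $\mathrm{Bad}$ of all bad cells, then $M(\Gamma)$ is the full random product applied to $1$.

Let $\mathbb V=\{\text{blocks}\}\times\{1,\dots,N+1\}$ with the spatial block distance, and identify level $N+1$ with the physical blocks. Give the cell $(q,n)$ the footprint $q^{+++}\times\{n,n+1\}$. Then:

- $M(\Gamma)$ is supported in the physical part of $\bar\Gamma$, and $M(\Gamma)\rho_0$ is self-adjoint;
- $M(\Gamma)$ and the event $\{\Gamma\subset\mathrm{Bad}\}$ depend only on the Poisson events located in $\bar\Gamma$;
- $M(\Gamma\cup\Gamma')=M(\Gamma)M(\Gamma')$ when $\bar\Gamma\cap\bar\Gamma'=\emptyset$.

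The last property follows by induction over the slabs, since the two sets of events act in separated regions. Define
$$
w_\Gamma=\mathbb E\Big[\mathbf 1(\Gamma\subset\mathrm{Bad})\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}M(\Gamma')\Big].
$$
Möbius inversion gives $\mathbb E\,M(\mathrm{Bad})=\sum_\Gamma w_\Gamma$. By independence, $w_\Gamma$ factorizes over connected components. This is the required polymer expansion, and each $w_\Gamma\rho_0$ is self-adjoint.

Let $I$ be the number of insertions located in $\bar\Gamma$. It is Poisson distributed with mean at most $j|\Gamma|$, where $j=C\epsilon\ell^\nu T\le1$. We have $\|M(\Gamma')\|\le2^I$. If $I=0$, all $M(\Gamma')$ equal $1$, and the alternating sum vanishes for $\Gamma\ne\emptyset$.

Badness has a bounded range of dependence, so $\mathbb P(\Gamma\subset\mathrm{Bad})\le p^{2c'|\Gamma|}$ with $c'=c'(\nu)>0$. The Cauchy–Schwarz inequality gives
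$$
\|w_\Gamma\|\le2^{|\Gamma|}p^{c'|\Gamma|}\,\mathbb E\big[4^I\mathbf 1(I\ge1)\big]^{1/2}\le\sqrt j\,\big(C'p^{c'}\big)^{|\Gamma|},
$$
where $C'$ is an absolute constant. The footprints of single cells have size and diameter bounded in terms of $\nu$ alone. For small $p$, Lemma 3.4 therefore yields (2.1) with $\eta=\sqrt j=O(\sqrt\epsilon)$, uniformly in $N$ and $L$. ∎
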